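# A short proof that the first dynamical degree is a simple eigenvalue

Claude

*Autonomous unpublished manuscript*

**Abstract.** Truong proved that if a 1-stable dominant meromorphic self-map of a compact Kähler manifold satisfies $\lambda_1^2>\lambda_2$, then $\lambda_1$ is a simple eigenvalue on $H^{1,1}$ and is the only eigenvalue of modulus greater than $\sqrt{\lambda_2}$. We give a proof of less than a page, using only the projection formula and the classical Hodge index theorem. The same method gives Truong's variant for non-stable maps, the algebraic analogues, and a short proof of the asymptotics of first degrees due to Dang–Favre and Hu.

## 1. Introduction

Let $X$ be a connected compact Kähler manifold of dimension $k\ge2$, and let $\omega$ be a Kähler class. Products of classes are cup products, and classes of top degree are identified with their integrals.

For a dominant meromorphic map $h:X\dashrightarrow X$, let $Z$ be any compact Kähler desingularization of its graph, with projections $\pi,g:Z\to X$. Thus $\pi$ is bimeromorphic and $g=h\circ\pi$. The pullback and the degrees of $h$ are
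$$h^*=\pi_*g^*,\qquad \delta_p(h)=h^*(\omega^p)\cdot\omega^{k-p}>0 .$$
The dynamical degrees of a dominant meromorphic self-map $f$ are $\lambda_p=\lim_n\delta_p(f^n)^{1/n}$; see [DS]. The map $f$ is *1-stable* if $(f^n)^*=(f^*)^n$ on $H^{1,1}(X)$ for all $n$.

**Theorem A** (Truong [T1, Theorem 1]). *Let $f:X\dashrightarrow X$ be dominant, meromorphic and 1-stable, with $\lambda_1^2>\lambda_2$. Then $\lambda_1$ is a simple root of the characteristic polynomial of $f^*$ on $H^{1,1}(X)$, and every other root has modulus at most $\sqrt{\lambda_2}$.*

### Previous work

For surfaces the result is due to Diller and Favre [DiF]. To my knowledge, the simplest existing proof of the full statement is Truong's. It has five steps.

1. Hironaka's flattening theorem is used to make $\pi$ a tower of blowups with smooth centers.
2. Pull–push formulas are proved for one blowup. They use Demailly's regularization, the support theorem for normal currents, and the cohomology of a blowup.
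3. Induction along the tower shows that $h^*u\cdot h^*\bar u-h^*(u\bar u)$ is pseudoeffective.
4. This is applied to backward orbits, once for a pair of eigenvectors and once for a Jordan block.
5. The Hodge index theorem gives a contradiction.

Truong also treats projective varieties in [T1], and returns to that setting in [T2, T3].

Later work on non-stable maps uses more machinery. Dang and Favre [DaF], extending Boucksom–Favre–Jonsson [BFJ], prove a spectral gap on a Banach space of $b$-divisor classes, for projective varieties in characteristic zero. Hu [H], building on Hu–Jiang [HJ], proves degree asymptotics in every codimension, in both the Kähler and the projective settings. He uses the mixed Hodge–Riemann relations and a Ptolemy inequality on iterated graphs.

### What is new

The contribution of this note is the proof. **Steps 1–3 can be deleted, and no new tool is needed in their place.** Theorem A requires only the numerical inequality of Lemma 1 below. That inequality follows in a few lines from the Hodge index theorem of step 5, applied on an arbitrary $Z$.

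Section 2 is the complete proof of Theorem A. It uses no factorization into blowups, no currents, no pseudoeffective cone, no operator estimate on $H^{2,2}$, no Perron–Frobenius theorem, and no case distinction for Jordan blocks.

The remaining sections are supplements. Sections 3 and 4 recover the other spectral theorems of [T1], again without factoring $\pi$. Section 5 deduces the asymptotics of first degrees from Lemma 1.

Two ideas in Section 2 are borrowed. The use of backward orbits is Truong's. Splitting a class into a pullback and an exceptional part of nonpositive square is classical, and underlies the spaces constructed in [BFJ, DaF].

## 2. Proof of Theorem A

We use the **Hodge index theorem** [V, §6.3] in the following form. If $\kappa$ is a Kähler class and $a$ is a real $(1,1)$-class on a connected compact Kähler $k$-fold, then
$$(a^2\cdot\kappa^{k-2})\,(\kappa^k)\le(a\cdot\kappa^{k-1})^2, \tag{1}$$
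with equality only if $a\in\mathbb R\kappa$.

Put $H=H^{1,1}(X,\mathbb R)$ and $Q(v)=v^2\cdot\omega^{k-2}$. By the Hodge index theorem, $Q$ is negative definite on the hyperplane
$$P=\{v\in H: v\cdot\omega^{k-1}=0\}.$$
The Kähler cone is open, so we can fix a Euclidean norm on $H$ such that $\omega\pm u$ is Kähler whenever $\|u\|\le1$.

**Lemma 1.** *For every dominant meromorphic $h:X\dashrightarrow X$ and every $u\in H$,*
$$Q(h^*u)\ \ge\ -\delta_2(h)\,\|u\|^2 .$$

*Proof.* The class $\theta=\pi^*\omega$ is semipositive, so it is a limit of Kähler classes on $Z$. Hence inequality (1) holds with $\kappa=\theta$. Also $\theta^k=\omega^k>0$, and $e\cdot\theta^{k-1}=\pi_*e\cdot\omega^{k-1}$ for every $e\in H^{1,1}(Z,\mathbb R)$. Therefore
$$\pi_*e=0\quad\Longrightarrow\quad e^2\cdot\theta^{k-2}\le0. \tag{2}$$
Put $v=h^*u$ and apply (2) to $e=g^*u-\pi^*v$. By the projection formula,
$$0\ \ge\ e^2\cdot\theta^{k-2}=g^*(u^2)\cdot\theta^{k-2}-2Q(v)+Q(v).$$
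We may assume $\|u\|=1$. Then $2(u^2+\omega^2)=(\omega+u)^2+(\omega-u)^2$ is a sum of squares of Kähler classes, so $g^*(u^2+\omega^2)\cdot\theta^{k-2}\ge0$. Thus
$$Q(v)\ \ge\ g^*(u^2)\cdot\theta^{k-2}\ \ge\ -g^*(\omega^2)\cdot\theta^{k-2}=-\delta_2(h).\qquad\square$$

*Proof of Theorem A.* Let $A=f^*|_H$. Split $H=V\oplus V'$ into real $A$-invariant subspaces, so that the complex eigenvalues have modulus $>\sqrt{\lambda_2}$ on $V$ and $\le\sqrt{\lambda_2}$ on $V'$.

Let $v\in V$ and $u_n=(A|_V)^{-n}v$. By stability, $v=(f^n)^*u_n$, so Lemma 1 gives
$$Q(v)\ \ge\ -\delta_2(f^n)\,\|u_n\|^2 .$$
The right side tends to $0$, because the spectral radius $s$ of $(A|_V)^{-1}$ satisfies $\lambda_2s^2<1$. So $Q\ge0$ on $V$. Hence $V\cap P=0$, and $\dim V\le1$.

It remains to identify the eigenvalue on $V$. Fix $\tau$ with $\sqrt{\lambda_2}<\tau<\lambda_1$. Decomposing $\omega$ along $V\oplus V'$ gives
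$$\delta_1(f^n)=A^n\omega\cdot\omega^{k-1}=c\mu^n+O(\tau^n),$$
where $\mu\in\mathbb R$ is the eigenvalue on $V$, and the term $c\mu^n$ is absent if $V=0$. The left side is positive, and its $n$-th root tends to $\lambda_1>\tau$. This forces $\dim V=1$, $c\neq0$ and $\mu=\lambda_1$. $\square$

## 3. The variant without stability

A real $(p,p)$-class is *pseudoeffective* (psef) if it contains a positive closed current. Write $a\ge b$ if $a-b$ is psef. Let $r_p$ be the spectral radius of $f^*$ on $H^{p,p}(X)$.

**Theorem B** (Truong [T1, Theorem 2]). *Let $f:X\dashrightarrow X$ be dominant and meromorphic. Assume that $f^*$ preserves the psef cone of $H^{2,2}(X,\mathbb R)$. Then $r_1^2\ge r_2$. If $r_1^2>r_2$, then $r_1$ is a simple eigenvalue of $f^*$ on $H^{1,1}(X)$, and it is the only eigenvalue of modulus greater than $\sqrt{r_2}$.*

Here we do need Truong's inequality between classes. We obtain it by applying (2) over one center at a time.

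We use a standard topological fact. Let $S$ be an analytic subset of codimension at least $p$ in a compact complex $k$-fold $M$.

> **(S)** A class in $H^{2p}(M,\mathbb R)$ that vanishes on $M\setminus S$ is a linear combination of the classes of the codimension-$p$ components of $S$.

This follows from the exact sequence $H_{2k-2p}(S)\to H^{2p}(M)\to H^{2p}(M\setminus S)$; see [F, §19.1].

**Lemma 2.** *For every dominant meromorphic $h:X\dashrightarrow X$ and every $u\in H$, we have $(h^*u)^2\ge h^*(u^2)$.*

*Proof.* Let $e=g^*u-\pi^*h^*u$. The projection formula gives $\pi_*(e^2)=h^*(u^2)-(h^*u)^2$, so we must show that $\pi_*(e^2)\le0$.

The indeterminacy set $I$ of $h$ has codimension at least $2$. Over $X\setminus I$ we have $g=h\circ\pi$ with $h$ holomorphic, so $e$ vanishes on $Z\setminus\pi^{-1}(I)$. By (S), $e$ is a combination of prime divisors contained in $\pi^{-1}(I)$. Group these divisors according to their image $W\subset I$, and write $e=\sum_We_W$. Each $W$ is irreducible of codimension at least $2$, so $\pi_*e_W=0$.

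If $W\ne W'$, then $e_W\cdot e_{W'}$ is represented by a codimension-2 cycle lying over $W\cap W'$. This set has codimension at least $3$, so $\pi_*(e_W\cdot e_{W'})=0$. Hence
$$\pi_*(e^2)=\sum_W\pi_*(e_W^2).$$

The class $\pi_*(e_W^2)$ vanishes on $X\setminus W$. By (S), either it is zero, or $W$ has codimension $2$ and the class equals $c_W[W]$. In the latter case (2) gives
$$c_W\,[W]\cdot\omega^{k-2}=e_W^2\cdot\theta^{k-2}\le0,$$
so $c_W\le0$. $\square$

The psef cone in $H^{p,p}(X,\mathbb R)$ is closed and convex, contains no line, and has $\omega^p$ in its interior. The Perron–Frobenius theorem [B] says that a linear map preserving such a cone has an eigenvector in the cone whose eigenvalue is the spectral radius. The same holds for the transpose and the dual cone.

*Proof of Theorem B.* Let $A$ and $B$ denote $f^*$ on $H$ and on $H^{2,2}(X,\mathbb R)$ respectively. Since $B$ preserves the order, Lemma 2 iterates to
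$$(A^nu)^2\ge B^n(u^2). \tag{3}$$

Multiplying by $\omega^{k-2}$ gives $Q(A^nu)\ge-C\|B^n\|\,\|u\|^2$ for a constant $C$. Repeat the proof that $\dim V\le1$ in Section 2, with $C\|B^n\|$ and $r_2$ in place of $\delta_2(f^n)$ and $\lambda_2$. It shows that $A$ has at most one eigenvalue of modulus $>\sqrt{r_2}$, counted with algebraic multiplicity.

The map $A$ preserves the psef cone, since positive closed $(1,1)$-currents can be pulled back by the surjection $g$ and pushed forward by $\pi$. So $r_1$ is an eigenvalue of $A$. This proves the second assertion.

For the first, use Perron–Frobenius to choose a linear form $\varphi\ne0$, nonnegative on psef classes, with $\varphi\circ B=r_2\varphi$. Then $\varphi(\omega^2)>0$, and (3) gives
$$r_2^n\,\varphi(\omega^2)\le\varphi\big((A^n\omega)^2\big)=O(\|A^n\|^2).$$
Taking $n$-th roots yields $r_2\le r_1^2$. $\square$

## 4. The algebraic case

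Let $X$ be a smooth projective variety over an algebraically closed field. Replace $H^{p,p}(X,\mathbb R)$ by the space $N^p(X)_{\mathbb R}$ of numerical classes, "Kähler" by "ample", and "psef" by "limit of effective classes". Dynamical degrees exist in this setting [T3, D].

**Theorems A and B then hold with the same proofs.** The standard inputs are replaced as follows.

- The Hodge index theorem holds on $N^1(X)_{\mathbb R}$ [K, §7], and a product of $k$ nef classes is nonnegative.
- The psef cones have the properties listed in Section 3 [FL]. Effective divisors replace positive closed $(1,1)$-currents.
- In Lemma 2, lift $u$ to a real divisor and compute in Chow groups with real coefficients. Fact (S) becomes the exact sequence $A_*(S)\to A_*(M)\to A_*(M\setminus S)\to0$ of [F, Proposition 1.8].

In characteristic zero, take $Z$ to be a projective desingularization of the graph. A linear map preserving the effective cone preserves its closure, so this covers both theorems of [T1, §3.3].

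In positive characteristic, de Jong's theorem [dJ] gives a smooth projective $Z$ mapping onto the graph with some finite generic degree $m$. Divide $\pi_*$ and all intersection numbers on $Z$ by $m$. Then $\pi_*\pi^*=\mathrm{id}$, $h^*=\pi_*g^*$ and the projection formula still hold. We used birationality of $\pi$ only through these identities.

## 5. Degree growth from the same lemma

We return to compact Kähler manifolds. The following theorem is due to [BFJ] for surfaces, to [DaF, Theorem 1] for projective varieties in characteristic zero, and to [H] in general.

**Theorem C.** *Let $f:X\dashrightarrow X$ be dominant and meromorphic, not necessarily 1-stable, with $\lambda_1^2>\lambda_2$. There is $c>0$ such that $\delta_1(f^n)=c\lambda_1^n+O(\tau^n)$ whenever $\sqrt{\lambda_2}<\tau<\lambda_1$.*

Put $d_n=\delta_1(f^n)$. As in [H], we compare $d_n^2$ with $d_{n-1}d_{n+1}$. The simplification is that their difference is, up to a constant, a $2\times2$ minor of a pullback operator, and Lemma 1 bounds such minors.

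*Proof.* Put $\ell(v)=v\cdot\omega^{k-1}$. By the Hodge index theorem, the quadratic form $2\ell^2/\omega^k-Q$ is positive definite. So Lemma 1 gives
$$\|h^*u\|\le C\big(|\ell(h^*u)|+\sqrt{\delta_2(h)}\,\|u\|\big),$$
with $C$ independent of $h$ and $u$. Our choice of norm also gives $|\ell(h^*u)|\le\delta_1(h)\|u\|$.

Thus the first singular value of $h^*$ is at most $C(\delta_1(h)+\sqrt{\delta_2(h)})$. Restricting to the hyperplane $\ker(\ell\circ h^*)$ shows that the second is at most $C\sqrt{\delta_2(h)}$. Hence
$$\|\Lambda^2h^*\|\le C^2\big(\delta_1(h)+\sqrt{\delta_2(h)}\big)\sqrt{\delta_2(h)}. \tag{4}$$

Let $\pi,g:Y\to X$ be one fixed Kähler desingularization of the graph of $f$, and put $F=\pi^{-1}\circ f\circ\pi$. Dynamical degrees are invariant under bimeromorphic conjugacy [DS]. So (4), applied on $Y$, gives
$$\|\Lambda^2(F^n)^*\|\le(\lambda_1\sqrt{\lambda_2})^ne^{o(n)}.$$

Put $\alpha_0=\pi^*\omega$ and $\alpha_1=g^*\omega$, and let $D$ be the topological degree of $f$. Represent $\omega$ by a Kähler form and integrate over a dense Zariski open subset of $X$. For $i,j\in\{0,1\}$ and $n\ge1$, change of variables gives
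$$(F^n)^*\alpha_j\cdot\alpha_i^{k-1}=\int(f^{n+j})^*\omega\wedge(f^i)^*\omega^{k-1}=D^i\,d_{n+j-i}.$$
This $2\times2$ matrix has determinant $D(d_n^2-d_{n-1}d_{n+1})$. Since $\alpha_0$ and $\alpha_1$ are fixed, the determinant is $O(\|\Lambda^2(F^n)^*\|)$.

Divide by $d_{n-1}d_n=\lambda_1^{2n}e^{o(n)}$. The ratios $t_n=d_n/d_{n-1}>0$ then satisfy
$$t_{n+1}-t_n=O\big((\tau/\lambda_1)^n\big).$$
So $t_n$ converges, necessarily to $\lambda_1$, and $\log(t_n/\lambda_1)=O((\tau/\lambda_1)^n)$. Summing these logarithms gives $d_n/\lambda_1^n=c+O((\tau/\lambda_1)^n)$ with $c>0$. $\square$
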